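\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title[Chern numbers bounded by the volume]{Chern numbers of log varieties\\ of bounded volume}
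\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J40; Secondary 14E30, 14C17, 32Q20, 52B20}
\keywords{log varieties of general type, volume, orbifold Chern numbers}

\begin{abstract}
We determine, in every dimension $n$, which Chern numbers of an orbifold with ample canonical class are bounded when the volume is bounded from above. They are exactly the linear combinations of $c_1^n$ and $c_1^{n-2}c_2$. The bound for the second one, an analogue of Noether's inequality, holds for all minimal klt pairs of general type with standard coefficients. As a consequence, a bound on the volume controls the $L^2$ norm of the K\"ahler--Einstein curvature, and for $n\ge3$ it does not control the $L^3$ norm.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(X,B)$ be a complex projective klt pair of dimension $n\ge2$ whose coefficients are \emph{standard}, i.e.\ of the form $1-\frac1m$, and suppose that $K_X+B$ is ample. Pairs with a given volume $(K_X+B)^n$ form a bounded family, by \cite{Ale94} for surfaces and by \cite{HMX18} in general. Pairs whose volume is only bounded from above do not. Alexeev and Liu \cite{AL19} describe many series of surfaces of bounded volume, all coming from four lines in $\bP^2$, in which the local groups grow without bound.

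The purpose of this paper is to find out how much of the classical geography of Chern numbers holds for such unbounded families. For a smooth minimal surface of general type, Noether's inequality says that $c_2\le 5c_1^2+36$. For manifolds with ample canonical class, every Chern number is bounded in terms of $K^n$; see \cite{DS22}. These proofs use that $K$ is Cartier. For pairs, the Miyaoka--Yau inequality \cite{GT22} bounds $c_2(X,B)\cdot(K_X+B)^{n-2}$ from below. We bound it from above, with no restriction on the index.

\begin{theorem}\label{thm:c2}
For all $n\ge 2$ and $v>0$ there is a constant $C(n,v)$ with the following property. If $(X,B)$ is a projective klt pair of dimension $n$ with standard coefficients, $K_X+B$ is nef and big, and $(K_X+B)^n\le v$, then
\[
 \bigl|c_2(X,B)\cdot (K_X+B)^{n-2}\bigr|\le C(n,v).
\]
\end{theorem}

If $(X,B)$ is an orbifold, then all of its Chern numbers are defined. We prove that Theorem~\ref{thm:c2} is the only bound of its kind.

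\begin{theorem}\label{thm:main}
Let $P$ be a real polynomial in $c_1,\dots,c_n$, homogeneous of degree $n\ge2$, where $\deg c_i=i$. The following are equivalent.
\begin{enumerate}
\item For every $v$, the Chern number $P$ is bounded on the $n$-dimensional projective orbifolds $(X,B)$ with $K_X+B$ ample and $(K_X+B)^n\le v$.
\item $P$ is a linear combination of $c_1^n$ and $c_1^{n-2}c_2$.
\end{enumerate}
If \textup{(2)} fails, then $P$ is unbounded for a value of $v$ depending only on $n$.
\end{theorem}

In particular, the orbifold Euler number is unbounded at bounded volume in every dimension $n\ge3$.

\begin{corollary}\label{cor:KE}
Give an orbifold $(X,B)$ with ample $K_X+B$ its K\"ahler--Einstein metric with $\operatorname{Ric}\omega=-\omega$. Then $\int_X|\mathrm{Rm}|^2\,\omega^n$ is bounded in terms of $n$ and an upper bound for the volume. For every $n\ge3$, the integral $\int_X|\mathrm{Rm}|^3\,\omega^n$ is not.
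\end{corollary}

There is no non-collapsing hypothesis here, in contrast to the $L^2$ estimate of Jiang and Naber \cite{JN21} for Riemannian manifolds.

Our starting point comes from \cite{Ale94,HMX13}: a pair of bounded volume is obtained from a member of a bounded family by toroidal blowups and a birational contraction. As in \cite{AL19}, we record the divisors which survive this process by integral weight vectors. The key observation is that the weight vectors of two adjacent survivors are incomparable, and that this bounds the total contribution of their intersections to $c_2$. The unbounded examples are toric blowups of hyperplane arrangements. They use convex lattice polyhedra with as many vertices as the theorem of Andrews \cite{And63} allows, in the spirit of \cite{Jar26,BL98}.

The constant $C(n,v)$ is not explicit. We do not know whether it can be taken to be linear in $v$.

\section{Orbifolds and their Chern numbers}\label{sec:chern}

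We use the terminology of \cite{KM98}. A pair $(X,B)$ is an \emph{orbifold} if it is locally the quotient of a smooth variety by a faithful action of a finite group, with branch divisor $B$. Its Chern classes are those of the associated smooth Deligne--Mumford stack.

In Sections \ref{sec:chern}--\ref{sec:bound}, $(X,B)$ is as in Theorem~\ref{thm:c2} and $L=K_X+B$. The pair is an orbifold outside a closed set of codimension at least $3$; see e.g.\ \cite{CGG24}. Let $\cX$ be the stack over the complement of this set. By the base point free theorem, $|mL|$ is free for some $m>0$. The intersection of $n-2$ general members is a projective surface $S$, whose preimage $\cS\subset\cX$ is smooth.

\emph{We divide the degrees of all zero-cycles on $\cS$ by $m^{n-2}$.} With this convention,
\[
 c_2(X,B)\cdot L^{n-2}=\deg c_2(T_\cX|_\cS).
\]
We write $\langle\ ,\ \rangle$ for the resulting intersection form, so that $\langle L,L\rangle=L^n$. A point $z\in\cS$ with stabilizer $G_z$ has degree
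\[
 d(z)=\frac1{m^{n-2}|G_z|}.
\]
Lengths and local intersection numbers at $z$ are always computed on a smooth chart.

Let $\Sigma$ be a reduced divisor on $X$ which contains the support of $B$, and let $\cD\subset\cX$ be its reduced preimage. The class of $\cD$ is $K_X+\Sigma-L$. Let $\cG=\Omega_\cX(\log\cD)$ be the reflexive sheaf of logarithmic $1$-forms. It is locally free in codimension $2$. We take $S$ general with respect to $\Sigma$, so that $\cG|_\cS$ is a vector bundle and $C=\cD\cap\cS$ is a reduced curve with $\Sing C=\cS\cap\Sing\cD$. For $z\in \Sing C$, let $\delta_z$ be the delta invariant and $b_z$ the number of branches.

\begin{lemma}\label{lem:compare}
There are integers $0\le\tau_z\le 2\delta_z-b_z+1$ such that
\[
 c_2(X,B)\cdot L^{n-2}=\deg c_2(\cG|_\cS)-\langle K_X+\Sigma,\cD\rangle+\sum_{z\in\Sing C}\tau_z\,d(z).
\]
\end{lemma}

\begin{proof}
Differentiating a local equation $f$ of $\cD$ gives an exact sequence
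\[
 0\to\cG^\vee\to T_\cX\to\cO_\cD(\cD)\to\mathcal Q\to0,
\]
where $\mathcal Q$ is locally $\cO/(f,\partial_1f,\dots,\partial_nf)$. It stays exact on the general surface $\cS$. Taking Chern classes gives the formula, with $\tau_z$ the length of $\mathcal Q|_\cS$ at $z$. This length is at most the Milnor number of the plane curve germ $(C,z)$, which is $2\delta_z-b_z+1$ by Milnor's formula.
\end{proof}

\section{Survivors and their weight vectors}

\begin{definition}\label{def:model}
A \emph{model} of $(X,B)$ consists of a birational map $g\colon X\dashrightarrow Z$ to a smooth projective variety, a simple normal crossing divisor $\Sigma_Z=S_1+\dots+S_r$, and a very ample divisor $H$ on $Z$, such that:
\begin{enumerate}
\item $\Sigma_Z$ contains the support of $g_*B$ and all divisors contracted by $g^{-1}$;
\item $\Omega_Z(\log\Sigma_Z)$ is globally generated;
\item $H-K_Z-\Sigma_Z$ and all $H-S_a$ are very ample.
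\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:model}
There is a model for which $r$, $H^n$ and $1/L^n$ are bounded in terms of $n$ and $v$.
\end{lemma}

\begin{proof}
By \cite[Thm.~1.3]{HMX14}, $L^n$ is bounded from below by a positive constant, and a fixed multiple of $L$ defines a birational map. Since $L^n\le v$, our pairs are log birationally bounded by \cite[Lem.~2.3.4, Thm.~3.1]{HMX13}. This means that there is a bounded family of pairs $(Z,\Sigma_Z)$ satisfying (1). After stratifying the base and resolving, we may assume that they are log smooth.

Choose a very ample divisor $A$ of bounded degree such that all $A-S_a$ are very ample. Add to $\Sigma_Z$ the union of $h^0(A)$ general members of $|A|$ and of $n+1$ general members of each $|A-S_a|$. The logarithmic differentials of the units on $Z\setminus\Sigma_Z$ now generate $\Omega_Z(\log\Sigma_Z)$. The new pairs are still bounded, so we can choose $H$ of bounded degree as in (3).
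\end{proof}

Fix a model and a common resolution $X\xleftarrow{p}Y\xrightarrow{q}Z$. Following \cite{AL19}, we call a prime divisor on $X$ a \emph{survivor} if its center on $Z$ lies in $\Sigma_Z$. From now on, $\Sigma$ is the sum of the survivors. Their number need not be bounded.

\begin{lemma}\label{lem:toroidal}
The following hold.
\begin{enumerate}
\item Every divisor contracted by $g$ and every component of $B$ is a survivor. Every survivor is a toroidal valuation of $(Z,\Sigma_Z)$.
\item A section of $mL$, viewed as a pluricanonical form on $Z$, is a section of $m(K_Z+\Sigma_Z)$ which vanishes along $\Sigma_Z$.
\item $(q^*H)^j\cdot(p^*L)^{n-j}\le H^n$ for $0\le j\le n$.
\item $K_X+\Sigma=p_*q^*(K_Z+\Sigma_Z)$. The global sections of $\Omega_Z(\log\Sigma_Z)$ are sections of $\cG$, and $g^*\Omega_Z(\log\Sigma_Z)\simeq\cG$ wherever $g$ is a morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
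Write $q_*p^*L=K_Z+B_Z$. The divisor $B_Z$ is supported on $\Sigma_Z$, and its coefficients are less than $1$ because $(X,B)$ is klt. This gives (2). Since $L$ is nef, the negativity lemma gives $p^*L\le q^*(K_Z+B_Z)$. Hence $q^*H-p^*L$ is pseudoeffective, and (3) follows because both terms are nef.

Let $E$ be a prime divisor on $X$. For log discrepancies, the same inequality gives
\[
 a(E;Z,B_Z)\le a(E;X,B)\le1.
\]
If the center of $E$ is not in $\Sigma_Z$, this forces $E$ to be a divisor on $Z$. If the center is in $\Sigma_Z$, the nonnegative integer $a(E;Z,\Sigma_Z)$ is strictly less than $a(E;Z,B_Z)$, so it is zero. Thus $E$ is toroidal. This proves (1) and the first assertion of (4).

Toroidal blowups and roots along boundary divisors preserve the sheaf of logarithmic forms. So the remaining assertions hold in codimension $1$, and then everywhere by reflexivity.
\end{proof}

Let $z\in\Sing C$ be a point at which $g$ is a morphism. By (4), the pair $(\cX,\cD)$ is log canonical at $z$. As $S$ is general, $\cD$ is given on a chart by $x_1x_2=0$, where $x_1,x_2$ restrict to coordinates on $\cS$. We call such a point $z$ a \emph{node}. A local equation of $S_a$ pulls back to
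\[
 \text{unit}\cdot x_1^{\alpha_a}x_2^{\beta_a}.
\]
The vectors $\alpha,\beta\in\bZ^r_{\ge0}$ are the \emph{weight vectors} of the two branches.

\begin{lemma}\label{lem:incomparable}
At every node there are indices $a,b$ with $\alpha_a>\beta_a$ and $\alpha_b<\beta_b$.
\end{lemma}

\begin{proof}
We have $\alpha\ne\beta$. Otherwise, every form in $g^*\Omega_Z(\log\Sigma_Z)$ would have equal residues at $z$ along the two branches, and $dx_1/x_1$ does not.

Suppose that $\alpha\le\beta$ in every coordinate. Let $y_a$ be local equations of the components $S_a$ through $g(z)$, and let $\omega$ be a local generator of $K_Z+\Sigma_Z$. Choose a section $s$ of $mL$ which does not vanish at $z$. By Lemma~\ref{lem:toroidal}(2),
\[
 s=f\omega^m,\qquad f=f'\prod_a y_a,\qquad f'\in\cO_{Z,g(z)}.
\]
On the chart, $s$ generates $mK_\cX$ and $\omega$ generates $K_\cX+\cD$. So $f$ vanishes to order exactly $m$ along both branches.

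By Lemma~\ref{lem:toroidal}(1), the orders along the branches are the monomial valuations $\nu_\alpha$ and $\nu_\beta$ on $\cO_{Z,g(z)}$. We have $\nu_\alpha(f')\le\nu_\beta(f')$ and $\nu_\alpha(\prod y_a)<\nu_\beta(\prod y_a)$. Hence $\nu_\alpha(f)<\nu_\beta(f)$, a contradiction. The case $\beta\le\alpha$ is symmetric.
\end{proof}

\section{A bound for the second Chern class}\label{sec:bound}

\begin{lemma}\label{lem:genus}
One has $\langle K_X+\Sigma,\cD\rangle\ge\sum_{z\in\Sing C}(2\delta_z-b_z)\,d(z)$.
\end{lemma}

\begin{proof}
Let $E$ be a survivor, and extract it by a smooth toroidal blowup of $Z$. The global logarithmic forms of $(Z,\Sigma_Z)$ still generate the logarithmic cotangent bundle there, and their residues along $E$ are constants. So we can choose $n-1$ of them with residue zero whose product restricts to a nonzero top form $\omega_E$ on $E$.

The form $\omega_E$ has at most logarithmic poles on any model of $E$. It is regular along the smooth locus of $\cD$, because its factors are sections of $\cG$ without residue along $E$.

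Let $\nu\colon\cD^\nu\to\cD$ be the normalization, and let $\partial$ be the reduced divisorial part of $\nu^{-1}(\Sing\cD)$. We have shown that
\[
 K_{\cD^\nu}+\partial=\nu^*(K_\cX+\cD)-(\text{conductor})+\partial
\]
is effective. So it has nonnegative degree on the preimage of the general surface $\cS$. This preimage is the normalization of $C$. Over $z$, the conductor has degree $2\delta_z\,d(z)$ and $\partial$ has degree $b_z\,d(z)$.
\end{proof}

\begin{lemma}\label{lem:nodes}
One has $\sum d(z)\le 2r^2H^n$, where the sum is over all nodes.
\end{lemma}

\begin{proof}
Fix $a\neq b$, and let $I$ be the set of nodes at which $\alpha_a>\beta_a$ and $\alpha_b<\beta_b$, for some ordering of the branches. By Lemma~\ref{lem:incomparable}, it suffices to prove that $\sum_{I}d(z)\le2H^n$. For $z\in I$ put $\Delta_z=\alpha_a\beta_b-\alpha_b\beta_a$. The weights are integers, so
\begin{equation}\label{eq:det}
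\begin{aligned}
 \Delta_z&=\alpha_a(\beta_b-\alpha_b)+\alpha_b(\alpha_a-\beta_a)\ \ge\ \alpha_a+\alpha_b>0,\\
 \Delta_z&=\beta_a(\beta_b-\alpha_b)+\beta_b(\alpha_a-\beta_a)\ \ge\ \beta_a+\beta_b>0.
\end{aligned}
\end{equation}
Attach to $z$ the interval
\[
 J_z=\Bigl(\frac{\beta_a}{\beta_a+\beta_b},\ \frac{\alpha_a}{\alpha_a+\alpha_b}\Bigr),
 \qquad
 |J_z|=\frac{\Delta_z}{(\alpha_a+\alpha_b)(\beta_a+\beta_b)}.
\]
By \eqref{eq:det}, $\Delta_z|J_z|\ge1$. We claim that for every rational $t\in(0,1)$,
\begin{equation}\label{eq:flux}
 \sum_{z\in I,\ t\in J_z}\Delta_z\,d(z)\le 2H^n.
\end{equation}
The left side is a step function of $t$, and integrating it over $(0,1)$ proves the lemma.

Write $t=j/(i+j)$ with positive integers $i,j$. Choose $A_a\in|H-S_a|$, $A_b\in|H-S_b|$ and $A\in|H|$ which miss the points $g(z)$, $z\in I$. Consider the pencil in $|(i+j)H|$ spanned by
\[
 i(S_a+A_a)+jA\qquad\text{and}\qquad j(S_b+A_b)+iA.
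\]
Pull it back to a resolution of $S$ on which $g$ is a morphism, and let $\Gamma$ be a general member of its moving part. Then $\Gamma$ is nef and $(i+j)H-\Gamma$ is effective. With our normalization of degrees, Lemma~\ref{lem:toroidal}(3) gives
\[
 \Gamma\cdot(S_a+S_b)\le 2\,\Gamma\cdot H\le 2(i+j)\,(q^*H)^2\cdot(p^*L)^{n-2}\le 2(i+j)H^n.
\]

Suppose that $t\in J_z$. Then $u=i\alpha_a-j\alpha_b$ and $w=j\beta_b-i\beta_a$ are positive, and on the chart at $z$ the curve $\Gamma$ has equation $x_1^{u}=\text{unit}\cdot x_2^{w}$. Its local intersection number with $S_a+S_b$ is
\[
 (\alpha_a+\alpha_b)w+(\beta_a+\beta_b)u=(i+j)\Delta_z.
\]
No component of $\Gamma$ lies in the pullback of $S_a+S_b$, so all other local contributions are nonnegative. This proves \eqref{eq:flux}.
\end{proof}

Theorem~\ref{thm:c2} follows from Lemma~\ref{lem:model} and the next statement.

\begin{theorem}\label{thm:explicit}
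For any model of $(X,B)$,
\[
 \bigl|c_2(X,B)\cdot L^{n-2}\bigr|\le \frac{2(H^n)^2}{L^n}+2r^2H^n.
\]
\end{theorem}

\begin{proof}
Put $h=(H^n)^2/L^n$. The map $g$ is a morphism at all but finitely many points of $S$. By Lemma~\ref{lem:toroidal}(4), the bundle $\cG|_\cS$ is generated by global sections outside these points, so it is nef. Applying \cite[Cor.~2.6]{DPS94} on a smooth projective surface dominating $\cS$, we get
\[
 0\le\deg c_2(\cG|_\cS)\le\langle K_X+\Sigma,K_X+\Sigma\rangle.
\]
By Lemma~\ref{lem:toroidal}, $0\le\langle K_X+\Sigma,L\rangle\le H^n$. The Hodge index theorem therefore gives $\langle K_X+\Sigma,K_X+\Sigma\rangle\le h$, and hence also $\langle K_X+\Sigma,\cD\rangle\le h$. Lemmas \ref{lem:compare} and \ref{lem:genus} now yield
\[
 -h\ \le\ c_2(X,B)\cdot L^{n-2}\ \le\ h+\sum_{z\in\Sing C}d(z).
\]

The nodes contribute at most $2r^2H^n$ to the sum. Every other point of $\Sing C$ is a point of indeterminacy of $g$, so it lies on the birational transforms $H_1,H_2\subset X$ of two general members of $|H|$. These have no common component on $S$. The contribution of such points is thus at most $\langle H_1,H_2\rangle$. Since $\langle H_i,L\rangle\le H^n$, the Hodge index theorem bounds this number by $h$.
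\end{proof}

\begin{remark}
One cannot replace ``klt'' by ``log canonical'' in Theorem~\ref{thm:c2}. Take a log smooth surface pair with reduced $B\neq0$ and $K_X+B$ ample, and blow up $N$ smooth points of $B$, keeping the strict transform as the boundary. The log canonical divisor is unchanged up to pullback, and $c_2=e(X\setminus B)$ increases by $N$.
\end{remark}

\section{Orbifolds from hyperplanes in projective space}

We turn to the examples.

\begin{definition}
A finite set $\cV\subset\bZ^k_{\ge0}\setminus\{0\}$ is \emph{admissible} if it contains a multiple of each basis vector $e_i$, it is the vertex set of its Newton polyhedron $\operatorname{conv}(\cV)+\bR^k_{\ge0}$, and all compact facets of this polyhedron are simplices. For such a facet $F$ with vertices $v_1,\dots,v_k$, put $\det F=|\det(v_1,\dots,v_k)|$.
\end{definition}

The cones over the compact facets subdivide the orthant. The piecewise linear function which equals $1$ on $\cV$ is strictly concave with respect to this subdivision.

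\begin{construction}\label{con:X}
For an admissible set $\cV$, consider the polytope
\[
 \Pi=\bigl\{u\in\bR^k:\ u\cdot v\ge1\ \text{ for } v\in\cV,\quad u_1+\dots+u_k\le k+1\bigr\}.
\]
Without the last inequality this is a simple polyhedron. Its vertices are the normal vectors of the compact facets, and their coordinates lie in $(0,1]$. Its unbounded edges point in coordinate directions. So $\Pi$ is simple, and its normal fan refines the fan of $\bP^k$.

Let $T$ be the toric orbifold \cite{BCS05} with this fan, whose rays are marked by the vectors $v\in\cV$ and $-\sum e_i$. Denote the corresponding divisors by $D_v$ and $H$. The latter is the pullback of a hyperplane. Add $2k+4$ general members of $|H|$ to the boundary with coefficient $\frac12$, and call the resulting orbifold $X(\cV)$. Its canonical class is
\[
 (k+1)H-\sum_{v\in\cV}D_v.
\]
This class has polytope $\Pi$. It is therefore ample, of volume at most $(k+1)^k$.
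\end{construction}

If $P$ is a polynomial in the Chern classes, we write $P(t_1,\dots,t_l)$ for its value when $c_i$ is the $i$-th elementary symmetric function of $t_1,\dots,t_l$.

\begin{lemma}\label{lem:blowup}
Let $F$ be a compact facet for $\cV$ with vertices $v_1,\dots,v_k$, and let $v_0=\sum p_iv_i$ with all $p_i>0$. Suppose that $\cV'=\cV\cup\{v_0\}$ is admissible and that its fan is the star subdivision at $v_0$. Then for $P$ of degree $k$,
\[
 P[X(\cV')]-P[X(\cV)]=-\frac{P(p_1,\dots,p_k,-1)}{p_1\cdots p_k\cdot\det F}.
\]
\end{lemma}

\begin{proof}
The Chern classes of $X(\cV)$ and of $T$ differ by multiples of $H$. A general member of $|H|$ misses the point which is blown up. So it is enough to compare the two toric orbifolds, which we do by localization.

Let $t_1,\dots,t_k$ be the basis dual to $v_1,\dots,v_k$. The old fixed point contributes $P(t)/(t_1\cdots t_k\det F)$. The $i$-th new fixed point has a stabilizer of order $p_i\det F$, and its weights are $\tau_i=t_i/p_i$ and $t_j-p_j\tau_i$ for $j\ne i$. Consider the form
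\[
 \frac1{\det F}\cdot\frac{P(t_1-p_1\tau,\dots,t_k-p_k\tau,\tau)}{\tau\prod_j(t_j-p_j\tau)}\,d\tau .
\]
Its residue at $0$ is the old contribution, and its residue at $\tau_i$ is minus the $i$-th new contribution. Its residue at infinity is the right side of the asserted formula.
\end{proof}

\section{Newton polyhedra with many facets, and unbounded Chern numbers}

We need admissible sets for which $\sum1/\det F$ is large, with room for a blowup at each facet in the sum. In dimension $3$, a curved patch of size $N$ can carry about $N^{3/2}$ facets of determinant about $N^{3/2}$, so it contributes a definite amount. The orthant has room for arbitrarily many such patches.

\begin{proposition}\label{prop:many}
Let $q_1,q_2,q_3$ be positive with sum $1$, and let $\gamma,M>0$. There exist an admissible set $\cV\subset\bZ^3$, a set $\cF$ of compact facets, and for each $F\in\cF$ with vertices $v_1,v_2,v_3$ a lattice point $w_F=\sum q_i(F)v_i$, such that:
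\begin{enumerate}
\item $\sum_{F\in\cF}1/\det F\ge M$;
\item $q_i(F)>0$, $|q_i(F)-q_i|<\gamma$ and $\sum q_i(F)<1$;
\item each plane through three of the points $v_1,v_2,v_3,w_F$ has an equation $\ell=1$, where $\ell$ is a linear form with positive coefficients, and $\ell>1$ at all points of $\cV\cup\{w_{F'}:F'\in\cF\}$ other than these four.
\end{enumerate}
\end{proposition}

\begin{proof}
We use an integer $J$, and then an integer $N$ which is large in terms of $J$. A \emph{constant} is a positive number independent of $J$ and $N$. We construct all points in the lattice $(sN)^{-1}\bZ^3$ for a constant integer $s$, and multiply them by $sN$ at the end.

\smallskip
\emph{Step 1. The patches.} Introduce affine coordinates $(u,t)\in\bR^2\times\bR$ by
\[
 (u,t)\longmapsto(1+\eta^2t)(1,1,1)+\eta\,(u_1,u_2,-u_1-u_2),
\]
and let $\Omega=\{|u|\le3,\ |t|\le9\}$. Call a plane $t=a\cdot u+b$ \emph{moderate} if $|a|,|b|\le 20$. Such a plane has an equation $\ell=1$, where the coefficients of $\ell$ are $\frac13+O(\eta)$, and $\ell>1$ above it.

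Let $\theta=\operatorname{diag}(2,\frac12,1)$. Since $(2^j+2^{-j}+1)/3\ge\frac76$ for $j\ne0$, we can fix $\eta>0$ so that all $\theta^j\Omega$ with $j\ne0$ lie strictly above all moderate planes.

We work in the regions $\theta^j\Omega$ for $1\le j\le J$, transporting the coordinates and the notion of a moderate plane by $\theta^j$. In the $j$-th coordinate system, translations by $\bZ^3$ form a lattice $\Lambda_j$. Its covolume is independent of $j$, because $\det\theta=1$. We also fix three \emph{axis points} $Te_1,Te_2,Te_3$, where the integer $T$ is so large that they lie strictly above all moderate planes of the $J$ regions. The next two steps are carried out in each region.

\smallskip
\emph{Step 2. The scale of the lattice along the paraboloid $t=|u|^2$.} For $x\in\bR^2$ put
\[
 Q(x,\rho)=\{(u,t):\ |u|\le\rho,\ |t-2x\cdot u|\le\rho^2\}.
\]
Let $\rho(x)$ be the least $\rho$ for which $N^{-1}\Lambda_j+Q(x,\rho)=\bR^3$. Since $Q(x,\rho)\subset Q(y,\rho+|x-y|)$, the function $\rho(x)$ is $1$-Lipschitz. For large $N$ it is at most $1$ on $|x|\le2$.

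We claim that there is a constant $\kappa$ such that
\begin{equation}\label{eq:half}
 \rho(x)\le\rho_0:=\kappa N^{-3/4}\quad\text{on at least half of the unit disk }\Delta.
\end{equation}
If $\rho(x)>\rho_0$, a translate of $Q(x,\rho_0)$ misses $N^{-1}\Lambda_j$. By Khinchine's flatness theorem (see \cite{KL88}), a convex body without lattice points has bounded lattice width. So there is a nonzero $\xi=(\xi',\xi_3)$ in the dual lattice $\Lambda_j^*$ with
\[
 |\xi'+2\xi_3x|\le \frac{c}{N\rho_0},\qquad|\xi_3|\le \frac c{N\rho_0^2}.
\]
Here and below $c$ denotes various constants, which in this step do not depend on $\kappa$.

For $x\in\Delta$ and large $N$, the first inequality forces $|\xi|\le c|\xi_3|$. It therefore confines $x$ to a disk of area at most $c(N\rho_0|\xi|)^{-2}$. As $R\to\infty$, the sum of $|\xi|^{-2}$ over $0<|\xi|\le R$ is asymptotic to $4\pi R\operatorname{covol}(\Lambda_j)$. Hence, for large $N$, the set of these $x$ has area at most $c/(N^3\rho_0^4)=c/\kappa^4$. This proves \eqref{eq:half}.

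\smallskip
\emph{Step 3. The points.} The function
\[
 \sigma(x)=\tfrac1{100}\bigl(\rho(x)+\operatorname{dist}(x,\Delta)\bigr)/2
\]
is $\frac1{100}$-Lipschitz. Choose a maximal set of \emph{centers} $x\in2\Delta$ such that the disks of radius $\sigma(x)$ around them are disjoint. Every $y\in2\Delta$ is within $3\sigma(y)$ of a center.

For each center $x$, take an equilateral triangle inscribed in the circle of radius $\sigma(x)/10$ around $x$. Lift its vertices to points $v_1^0,v_2^0,v_3^0$ of the paraboloid. Let $w^0$ be the point $\sum q_iv_i^0$ lowered by $\delta\sigma(x)^2$ in the $t$-direction. We will choose points of $(sN)^{-1}\bZ^3$
\[
 v_i\in v_i^0+\varepsilon Q(x,\sigma(x)),\qquad w\in w^0+\varepsilon Q(x,\sigma(x)),
\]
where $\varepsilon\ll\delta\ll1$ are constants. The height of $v_i$ differs from that of the paraboloid by at most $2\varepsilon\sigma(x)^2$.

A plane through three of these four points is the graph of
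\[
 |u|^2-|u-x|^2+\tfrac1{100}\sigma(x)^2+O(\delta)\bigl(\sigma(x)^2+\sigma(x)|u-x|\bigr).
\]
It is moderate. The points attached to another center $y$ of the same region have $|u-x|\ge\sigma(x)+\frac45\sigma(y)$, so they lie strictly above it. Also, $w$ lies strictly below the plane of $v_1,v_2,v_3$, and its coordinates in this basis are $q_i+O(\delta)$. Thus, for small $\delta$ and $\varepsilon$, every triangle $v_1v_2v_3$ is a compact facet of the Newton polyhedron spanned by all the $v_i$ and the axis points, and it satisfies (2) and (3). We let $\cV$ be the vertex set of this polyhedron.

\smallskip
\emph{Step 4. Making all compact facets triangles.} Call a center $x$, and the three points $v_i$ attached to it, \emph{fine} if $\sigma(x)\le\frac1{400}$, and \emph{coarse} otherwise. Let $x$ be fine, and write $\sigma=\sigma(x)$. The disk of radius $50\sigma$ around $x$ lies in $2\Delta$, and on it the function $\sigma(\cdot)$ takes values in $[\sigma/2,3\sigma/2]$. Let $U(x)$ be the set of the $v_i$ attached to the centers in this disk.

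Suppose that a compact facet contains a point $v$ attached to $x$. We claim that all its vertices are in $U(x)$. The chosen points at distance between $6\sigma$ and $14\sigma$ from $x$ surround $x$, and their convex hull passes above $v$. So the plane of the facet is not vertical, and it supports our points from below. Write it as
\[
 t=|u|^2-|u-x_0|^2+R.
\]
If $|x-x_0|\ge20\sigma$, move from $x$ towards $x_0$ by $10\sigma$. A chosen point within $4\sigma$ of the resulting position lies below the plane, which is impossible. Hence $|x-x_0|<20\sigma$, and $|R|\le(21\sigma)^2$ because the plane contains $v$. So the plane is moderate, and the only chosen points on it belong to $U(x)$. This proves the claim.

Let $U_\infty$ consist of the axis points and the coarse points of all regions. By the claim, it suffices to arrange that no four points of any $U(x)$, or of $U_\infty$, are coplanar. We choose the points one at a time, after the axis points. Each new point must avoid the affine spans of at most three earlier points of a common set.

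The size of $U(x)$, and the number of sets $U(x)$ containing a given point, are bounded by a constant. So a fine point has to avoid a bounded number of planes. By the definition of $\rho(x)$, every translate of $200^2s^{-1}Q(x,\sigma(x))$ contains a point of $(sN)^{-1}\bZ^3$. For a large constant $s$, one of these translates lies in the prescribed box and misses the planes. The same property provides the points $w$.

A coarse point has to avoid a number of planes bounded in terms of $J$. The size of its box is bounded below by a constant, so this is possible for large $N$. Thus $\cV$ becomes admissible after multiplication by $sN$.

\smallskip
\emph{Step 5. The count.} Let $\cF$ consist of the triangles attached to the centers with $\sigma(x)\le\rho_0$. By \eqref{eq:half} and the maximality of the set of centers, the disks of radius $\rho_0$ around these centers cover half of $\Delta$. So each region has at least $\frac12\rho_0^{-2}$ of them. After multiplication by $sN$, each of these triangles has $\det F\le c(sN)^3\rho_0^2$. Therefore
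\[
 \sum_{F\in\cF}\frac1{\det F}\ \ge\ \frac{J}{2c\,s^3N^3\rho_0^4}\ =\ \frac J{2c\,s^3\kappa^4}.
\]
Taking $J$ large gives (1).
\end{proof}

\begin{theorem}\label{thm:unbounded}
Let $k\ge3$, and let $P$ be a Chern polynomial of degree $k$ which is not divisible by $c_1$. Then $P$ is unbounded on the $k$-dimensional orbifolds of Construction~\ref{con:X}.
\end{theorem}

\begin{proof}
The elementary symmetric functions of degrees $2,\dots,k+1$ are algebraically independent on the hyperplane $\sum t_i=0$ in $\bR^{k+1}$. So there are positive rational numbers $p_1,\dots,p_k$ with sum $1$ such that $P(p_1,\dots,p_k,-1)\ne0$. Let $m$ be their common denominator and $\lambda=p_1+p_2+p_3$. Apply Proposition~\ref{prop:many} with $q_i=p_i/\lambda$.

The set $\cV_0=m\cV\cup\{me_4,\dots,me_k\}\subset\bZ^k$ is admissible. Its compact facets are the joins of those of $m\cV$ with the points $me_j$. For $F\in\cF$ put
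\[
 v_F=m\lambda\,w_F+\sum_{j\ge4}mp_je_j\in\bZ^k.
\]
The join over $F$ has determinant $m^k\det F$. In the basis of its vertices, $v_F$ has coordinates
\[
 p(F)=\bigl(\lambda q_1(F),\lambda q_2(F),\lambda q_3(F),p_4,\dots,p_k\bigr).
\]

Add the points $v_F$ one at a time. We check that Lemma~\ref{lem:blowup} applies at each step. Replacing one vertex of the join by $v_F$ gives $k$ simplices. Three of them lie in the hyperplanes
\[
 \ell(y_1,y_2,y_3)+y_4+\dots+y_k=m,
\]
where $\ell=1$ is a plane through $w_F$ and an edge of $F$. The others lie in the hyperplanes
\[
 \ell_F(y_1,y_2,y_3)+y_4+\dots+y_k+a_jy_j=m\qquad(j\ge4),
\]
where $\ell_F=1$ is the plane of $F$ and $a_j=\lambda(1-\ell_F(w_F))/p_j>0$. By (2) and (3) of the proposition, for each of the $k$ simplices all remaining points of $\cV_0\cup\{v_{F'}\}$ lie strictly beyond its hyperplane. So the piecewise linear function equal to $1$ at the marked vectors is strictly concave across all walls of the new cones. The other walls are unchanged. Hence the new set is admissible, and its fan is the star subdivision.

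Let $\cV_1$ be the final set. By Lemma~\ref{lem:blowup},
\[
 P[X(\cV_1)]-P[X(\cV_0)]=-\sum_{F\in\cF}\frac{P(p(F),-1)}{m^k\det F\cdot\prod_i p_i(F)}.
\]
For small $\gamma$, the numbers $P(p(F),-1)/\prod p_i(F)$ have the same sign and are bounded away from zero, independently of $M$. The difference therefore tends to infinity in absolute value as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:c2} shows that (2) implies (1). Suppose that (2) fails. Let $s_i$ be the $i$-th power sum of the Chern roots, so that $s_1=c_1$, and write
\[
 P=\sum_{j\le k}s_1^{\,n-j}P_j(s_2,s_3,\dots),\qquad\deg P_j=j,\quad P_k\ne0.
\]
Then $k\ge3$.

Let $W$ be a product of $n-k$ curves of genus $2$. Its classes $s_i$ vanish for $i\ge2$. For a $k$-dimensional orbifold $X$ this gives
\[
 P[X\times W]=c_1(W)^{n-k}\cdot\sum_{j\le k}\binom{n-j}{n-k}\bigl(s_1^{\,k-j}P_j\bigr)[X].
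\]
The right side is a Chern number of $X$ which is congruent modulo $c_1$ to a nonzero multiple of $P_k$. By Theorem~\ref{thm:unbounded}, $P$ is unbounded on the orbifolds $X(\cV)\times W$. Their canonical classes are ample, and their volumes are bounded in terms of $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KE}]
By Chern--Weil theory and the Einstein equation, $\int|\mathrm{Rm}|^2\omega^n$ is a linear combination of $c_1^n$ and $c_1^{n-2}c_2$ with coefficients depending only on $n$; see \cite[Ch.~2]{Bes87}. The identity holds pointwise for the Chern forms, so it is valid on orbifolds. The first statement thus follows from Theorem~\ref{thm:c2}.

The third Chern form is cubic in the curvature. Hence $|c_1^{n-3}c_3|$ is at most a dimensional constant times $\int|\mathrm{Rm}|^3\omega^n$, and the second statement follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
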